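\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Fast Arnold diffusion in a perturbed relativistic Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J40, 70H08, 70H40, 34C28}
\keywords{Relativistic Kepler problem, Arnold diffusion, diffusion time, Melnikov potential, near-collision orbits, topological entropy}

\begin{abstract}
We study the long-time behaviour of the energy for the equation
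\[
\frac{\mathrm d}{\mathrm dt}\Biggl(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\Biggr)=-\alpha\frac{x}{|x|^3}+\eps\nabla_xU(t,x),\qquad x\in\R^2\setminus\{0\},
\]
with $U$ periodic in time. We determine all the real-analytic $U$ for which, for every small $\eps>0$, the energy of some bounded collision-free solution changes by a fixed amount in the shortest possible time, $O(1/\eps)$. This happens if and only if $U$ is not the sum of a radial potential and a uniformly rotating one. For generic $U$ of class $\mathcal C^3$, the energy can follow any sufficiently slow path in any compact interval of bound energies. We also show that every non-radial analytic perturbation independent of time produces positive topological entropy.
\end{abstract}

\maketitle

\section{Introduction}

In special relativity, a particle of mass $m$ attracted by a Coulomb centre and driven by a weak external field obeys the equation
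\begin{equation}\label{eq}
\frac{\mathrm d}{\mathrm dt}\Biggl(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\Biggr)=-\alpha\frac{x}{|x|^3}+\eps\nabla_xU(t,x),\qquad x\in\R^2\setminus\{0\}.
\end{equation}
Here $c$ is the speed of light, $\alpha>0$, and $U\colon\R\times\R^2\to\R$ is $T$-periodic in $t$. We identify $\R^2$ with $\mathbb C$, write $p=m\dot x/\sqrt{1-|\dot x|^2/c^2}$, and call
\[
E=\sqrt{m^2c^4+c^2|p|^2}-\frac{\alpha}{|x|},\qquad L=\langle ix,p\rangle
\]
the energy and the angular momentum. Both are conserved when $\eps=0$. In that case the motions with $0<E<mc^2$ are periodic or quasi-periodic if $|L|>\alpha/c$, and fall into the centre otherwise \cite{Bo,OrRo}.

Boscaggin, Dambrosio and Feltrin \cite{BDF} constructed action-angle coordinates for the unperturbed problem and obtained $T$-periodic solutions of \eqref{eq} from its resonant tori. They also pointed out how little was known about the dynamics under time-dependent perturbations. Periodic solutions have since been found near circular orbits \cite{BFP1}, for forcing terms which are not small \cite{BDP1,BDP2}, and at prescribed energy \cite{BFP2}. Chaotic motions are known for two fixed centres \cite{BaCa}.

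These works leave open the question of stability: can an arbitrarily weak periodic field change the energy of a bound particle by a fixed amount? This is the problem of Arnold diffusion \cite{Ar} for \eqref{eq}. Energy diffusion in the relativistic hydrogen atom has been discussed by physicists \cite{Ma}, but we know of no rigorous result. The following consequence of our main results (Theorems \ref{th-main} and \ref{th-split}) decides, for every analytic perturbation, whether diffusion occurs at the largest possible speed.

\begin{theorem}\label{th-intro1}
Let $U\colon\R\times\R^2\to\R$ be real-analytic and $T$-periodic in $t$. The following are equivalent.
\begin{itemize}
\item[$(i)$] There are $0<h_1<h_2<mc^2$ and $C>0$ such that, for every sufficiently small $\eps>0$, equation \eqref{eq} has a solution whose energy passes from $h_1$ to $h_2$ in a time at most $C/\eps$.
\item[$(ii)$] There is no $\nu\in\R$ for which $U$ has the form
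\begin{equation}\label{split}
U(t,x)=U_0(t,|x|)+V(e^{-i\nu t}x).
\end{equation}
\end{itemize}
\end{theorem}

Solutions are always understood to be classical, hence collision-free. Since $\dot E=O(\eps)$, the time $1/\eps$ cannot be improved. As an example, a spatially uniform analytic field, $U=\langle\mathsf e(t),x\rangle$, satisfies $(ii)$ unless $\mathsf e(t)=e^{i\nu t}\mathsf e(0)$. In particular, a linearly polarized harmonic field of any non-zero frequency produces fast diffusion.

For typical perturbations the diffusion is global. Let $\mathcal C^3_T$ be the space of $\mathcal C^3$ functions on $\R\times\R^2$ which are $T$-periodic in $t$, with the topology of $\mathcal C^3$ convergence on compact sets.

\begin{theorem}\label{th-intro2}
For any given $0<h_1<h_2<mc^2$, the conclusion in $(i)$ holds for all $U$ in an open and dense subset of $\mathcal C^3_T$. Hence, for $U$ in a residual set, it holds for every such pair $h_1,h_2$.
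\end{theorem}

In both cases we obtain solutions defined on $\R$ whose energy follows an arbitrary slow path. The construction also gives compact invariant sets with topological entropy at least a constant times $|\log\eps|$, and these exist for every non-radial analytic $U=U(x)$ as well (Theorem \ref{th-entropy}). The Newtonian problem behaves differently: for instance, it stays integrable in a constant field.

Results on Arnold diffusion usually concern generic perturbations \cite{ChLl,KaZh,Tr} or particular families \cite{Ar,DeSc}. We are not aware of an earlier necessary and sufficient condition covering all analytic potentials. In a priori unstable systems the optimal diffusion time is of order $|\log\eps|/\eps$ \cite{BBB,Tr}. The time $1/\eps$ has been reached when the unperturbed system is already chaotic, as in the computer-assisted work \cite{CaGi} on the three-body problem. Here the unperturbed system is integrable, and the Hessian computed in \cite{BDF} is negative definite. For analytic $U$, Nekhoroshev's theorem \cite{Ne} therefore confines the actions for exponentially long times on compact parts of the region filled by invariant tori. Our solutions never leave that region, but they travel at distance of order $\eps$ from its boundary $L=\alpha/c$.

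The mechanism is as follows. Between two passages at the apocentre, such a solution turns around the origin about $\eps^{-1/2}$ times. The direction of the next apocentre is then so sensitive to the previous one that it can be prescribed, and it acts as a control on the increments of $E$ and $L$. These increments are derivatives of a Melnikov potential, the integral of $U$ along the collision orbits with $L=\alpha/c$. The key to Theorem \ref{th-intro1} is that this integral transform loses no non-radial harmonic of an analytic $U$. We prove this by continuation to complex energies, where it reduces to the transcendence of $e^{2in}$.

Several ingredients have precedents. Melnikov integrals along orbits asymptotic to a collision manifold were used by Diacu and Santoprete \cite{DiSa} for the autonomous anisotropic Manev problem. Drift along almost-collision orbits was studied by Bolotin \cite{Bol}, and drift along almost-parabolic orbits in \cite{GPS}. Our return map is a separatrix map \cite{Mo,Tr} close to an anti-integrable limit \cite{AuAb}. The view of diffusion as a free choice among several maps goes back to Moeckel \cite{Moe}, and our steering rule is Blackwell's \cite{Bl}.

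Section \ref{sec2} describes the collision orbits of the unperturbed problem and studies the Melnikov potential. In Section \ref{sec3} we compute the return map, show how to steer its orbits, and then state and prove the main results.

\section{The unperturbed problem}\label{sec2}

By a choice of units, from now on $m=c=\alpha=1$. We assume $U\in\mathcal C^3_T$ and, subtracting a function of time, $U(t,0)=0$. We write $x=re^{i\vt}$, $W=\partial_\vt U=\langle\nabla_xU,ix\rangle$ and $\Omega=2\pi/T$.

\subsection{Coordinates}

For later use we keep $\eps$ in the equations. Suppose that $0<E<1$, and put $P=\langle x,p\rangle$ and $\kappa=\sqrt{1-E^2}$. From $P^2+L^2=r^2|p|^2=(1+Er)^2-r^2$ we get
\begin{equation}\label{beta}
(\kappa^2r-E)^2+\kappa^2P^2=\beta^2,\qquad\text{where }\beta=\sqrt{1-\kappa^2L^2}.
\end{equation}
Note that $E^2-\beta^2=\kappa^2(L^2-1)$. In the time $s$ defined by $\mathrm dt=(1+Er)\dd s$, equation \eqref{eq} gives
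\begin{equation}\label{sys}
\begin{gathered}
r_s=P,\qquad P_s=E-\kappa^2r+\eps(1+Er)\langle\nabla_xU,x\rangle,\qquad \vt_s=L/r,\\
E_s=\eps\langle\nabla_xU,(P+iL)e^{i\vt}\rangle,\qquad L_s=\eps(1+Er)W.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{work}
\frac{\mathrm d}{\mathrm dt}(E-\eps U)=-\eps\,\partial_tU.
\end{equation}
Where $\beta>0$, we define the anomaly $\psi$ by $\beta e^{i\psi}=\kappa^2r-E-i\kappa P$. Then $(E,L,\psi,\vt)$ are coordinates, $r=(E+\beta\cos\psi)/\kappa^2$, and
\begin{equation}\label{psi}
\beta(\psi_s-\kappa)=\bigl(1+2Er-E\beta\kappa^{-2}\cos\psi\bigr)E_s\sin\psi-\eps\kappa(1+Er)\langle\nabla_xU,x\rangle\cos\psi .
\end{equation}
Apocentres correspond to $\psi=0$ and pericentres to $\psi=\pm\pi$.

Let $\eps=0$, $E=h$ and $|L|>1$. Since $\psi_s=\kappa$, integration over a turn of $\psi$ recovers the formulas of \cite{BDF} for the period of $r$ and for the angle swept in a period:
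\begin{equation}\label{period}
\cT(h)=\frac{2\pi}{(1-h^2)^{3/2}},\qquad \Delta\vt(L)=\frac{2\pi L}{\sqrt{L^2-1}}.
\end{equation}

\subsection{Critical orbits and the Melnikov potential}

For $\eps=0$, $E=h\in(0,1)$ and $L=1$, the solution with apocentre at $t=0$, $\vt=0$ is $x_h=r_he^{i\vt_h}$, $t=t_h$, where
\begin{equation}\label{crit}
r_h=\frac{h(1+\cos\psi)}{\kappa^2},\qquad t_h=\frac{\psi+h^2\sin\psi}{\kappa^3},\qquad \vt_h=\frac{\kappa}{h}\tan\frac\psi2,\qquad|\psi|<\pi .
\end{equation}
It spirals out of the origin and back into it in the time $\cT(h)$. We call it, and its rotations and time translations, a \emph{critical orbit}. In terms of the polar angle,
\begin{equation}\label{polar}
r_h=\frac{2h}{1-h^2+h^2\vt^2},\qquad \mathrm dt_h=r_h(1+hr_h)\dd\vt,\qquad\vt\in\R .
\end{equation}
The \emph{Melnikov potential} is
\[
M(t,h,\omega)=\int_{-\pi}^{\pi}U\bigl(t+\tfrac12\cT(h)+t_h(\psi),\,e^{i\omega}x_h(\psi)\bigr)\,t_h'(\psi)\dd\psi .
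\]
Thus $t$ is the time of ejection and $\omega$ is the direction of the apocentre. As $\partial_hx_h$ is bounded in $\psi$, the function $M$ and its derivatives in $(t,\omega)$ up to order two are $\mathcal C^1$ in all variables. We set
\[
F=(-M_t,M_\omega),\qquad f(t,h)=-\frac1{2\pi}\int_0^{2\pi}M_t(t,h,\omega)\dd\omega .
\]
The mean of $F$ in $\omega$ is $(f,0)$, and the mean of $f$ in $t$ is zero.

Let $U_{kn}(r)$, $r\in\R$, be the Fourier coefficient of $e^{i(k\Omega t+n\vt)}$ in $U(t,re^{i\vt})$. The coefficient of $e^{i(k\Omega t+n\omega)}$ in $M$ is $e^{ik\Omega\cT(h)/2}A_{kn}(h)$, where
\begin{equation}\label{Akn}
A_{kn}(h)=\int_{-\pi}^{\pi}U_{kn}(r_h)\,e^{i(k\Omega t_h+n\vt_h)}\,t_h'\dd\psi .
\end{equation}

\subsection{Analytic perturbations}

Let $U$ be real-analytic. For complex $h$ near a point of $(0,1)$, the functions $r_h,t_h$ in \eqref{polar} are holomorphic in $h$ and close to real values, uniformly in $\vt\in\R$, and $r_h=O((1+\vt^2)^{-1})$. Hence $M$ is real-analytic in $(t,h,\omega)$, and $A_{kn}$ is real-analytic on $(0,1)$.

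\begin{proposition}\label{prop-inj}
Let $U$ be real-analytic and $n\ne0$. If $U_{kn}\not\equiv0$, then $A_{kn}\not\equiv0$.
\end{proposition}

\begin{proof}
By conjugation we may assume $n>0$. Put $a=U_{kn}$, $\lambda=k\Omega$ and $A=A_{kn}$, and suppose that $A\equiv0$. The function $a$ is analytic on $\R$ and $a(-r)=(-1)^na(r)$. With $v=\tan(\psi/2)$ and $\zeta=n\kappa/h$,
\[
A(h)=\int_\R G(v,h)e^{i\zeta v}\dd v,\qquad G=a(r)e^{i\lambda\tau}\partial_v\tau,
\]
where
\[
r=\frac{2h}{\kappa^2(1+v^2)},\qquad \tau=\frac2{\kappa^3}\Bigl(\arctan v+\frac{h^2v}{1+v^2}\Bigr).
\]
Define $\tilde\tau$ and $\tilde G$ by replacing $\arctan v$ with $-\arctan(1/v)$. For $h$ in a small complex disc centred at $0$, the function $\tilde G$ is holomorphic in $h$ and in $|v|\ge2$, and is $O(|v|^{-2})$. For real $v$ with $\pm v\geq2$ we have $G=e^{\pm i\lambda\cT(h)/2}\tilde G$. On the punctured disc, set
\[
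R(h)=\oint_{|v|=2}\tilde G(v,h)e^{i\zeta v}\dd v .
\]

\emph{Step 1: $R\equiv0$.} Suppose first that $\lambda\neq0$. Let $\gamma_\pm$ be the path which starts at $\pm2$, follows the circle $|v|=2$ up to the ray where $i\zeta v<0$, and then follows this ray to infinity. For small $h>0$, taking the arcs in the upper half-plane,
\[
A(h)=\int_{-2}^2Ge^{i\zeta v}\dd v+e^{i\lambda\cT/2}\int_{\gamma_+}\tilde Ge^{i\zeta v}\dd v-e^{-i\lambda\cT/2}\int_{\gamma_-}\tilde Ge^{i\zeta v}\dd v .
\]
If the arcs vary continuously with the ray, this formula continues $A$ analytically along every path in the punctured disc. When $h$ turns once counterclockwise around $0$, so does the ray, and each of $\gamma_\pm$ gains a full circle. Thus $A$ changes by $2i\sin(\lambda\cT(h)/2)R(h)$. The sine is not identically zero, so $R\equiv0$.

Suppose now that $\lambda=0$. Then $G=\tilde G$ is even in $v$ and, for small $|h|$, holomorphic outside the discs $|v\mp i|<1/2$. For small $h>0$ we have $A(h)=\oint_{|v-i|=1/2}Ge^{i\zeta v}\dd v$, and this extends $A$ to the punctured disc. Replacing $h$ by $-h$ multiplies $G$ by $(-1)^n$ and changes the sign of $\zeta$. By the substitution $v\mapsto-v$, the integral around $-i$ equals $-(-1)^nA(-h)$. Hence $R(h)=A(h)-(-1)^nA(-h)=0$.

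\emph{Step 2: the limit $h\to\infty$.} In the variable $\vt=\kappa v/h$,
\[
R(h)=\oint a(r)\,e^{i\lambda\tilde\tau}\,r(1+hr)\,e^{in\vt}\dd\vt,\qquad hr=\frac{2}{\vt^2-1+h^{-2}} .
\]
Here the integral is over any sufficiently large circle, and $\tilde\tau$ is the primitive of $r(1+hr)$ which vanishes at $\vt=\infty$. This expression involves $a$ only near $r=0$, and it is holomorphic in $h\in\mathbb C\setminus\{0\}$. It therefore vanishes for all such $h$. For large $h$ we may use the circle $|\vt|=2$, on which $\tilde\tau=O(1/h)$. Let $d$ be the order of vanishing of $a$ at $0$. Multiplying by $h^{d+1}$ and letting $h\to\infty$, we find
\begin{equation}\label{res}
\oint_{|\vt|=2}\Bigl(\frac1{(\vt^2-1)^{d+1}}+\frac2{(\vt^2-1)^{d+2}}\Bigr)e^{in\vt}\dd\vt=0 .
\end{equation}

\emph{Step 3: \eqref{res} is false.} The residues at $\pm1$ are $e^{\pm in}q_\pm$ with $q_\pm\in\mathbb Q(i)$. By Lindemann's theorem $e^{2in}$ is transcendental, so \eqref{res} forces $q_+=0$. Now $q_+=I_{d+1}+2I_{d+2}$, where $I_j$ is the residue of $(\vt^2-1)^{-j}e^{in(\vt-1)}$ at $1$. Two integrations by parts give
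\[
-n^2I_j=2j(2j+1)I_{j+1}+4j(j+1)I_{j+2},\qquad j\ge1 .
\]
So the real span of $I_j$ and $I_{j+1}$ does not depend on $j$. Since $I_1=1/2$ and $I_2=(in-1)/4$, this span is $\mathbb C$. Thus $q_+\ne0$, a contradiction.
\end{proof}

The function $M_{\omega\omega}(t,h,\cdot)$ may still vanish identically for some $(t,h)$. The next lemma controls its shape near such points.

\begin{lemma}\label{lem-shape}
Let $U$ be real-analytic and $M_{\omega\omega}\not\equiv0$. Every $h_0\in(0,1)$ outside a countable set lies in the interior of a compact interval $J$ with the following property.
\begin{itemize}
\item[(N)] There is a set $\mathcal N$ of non-zero analytic $2\pi$-periodic functions, compact in the $\mathcal C^1$ norm, such that $M_{\omega\omega}(t,h,\cdot)$ is a real multiple of an element of $\mathcal N$ for all $t\in\R$, $h\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a point $z_0=(t_0,h_0)$ regular if, for $z$ near $z_0$ and all $\omega$, we can write $M_{\omega\omega}(z,\omega)=d(z)N(z,\omega)$ with $d,N$ analytic and $N(z_0,\cdot)\not\equiv0$.

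Take any $z_0$. The ring of analytic germs at $z_0$ is factorial. Let $d$ be a greatest common divisor of the germs $M_{\omega\omega}(\cdot,\omega)$. By Weierstrass division with the parameter $\omega$, the quotient $N=M_{\omega\omega}/d$ is analytic near $\{z_0\}\times\R$. Finitely many of the germs $N(\cdot,\omega)$ are already coprime. Being germs in two variables, they have no common zero in a punctured neighbourhood of $z_0$, and all points of that neighbourhood are regular.

Hence the non-regular points form a countable set. If $h_0$ is not the energy of one of them, (N) follows by covering $[0,T]\times\{h_0\}$ with finitely many small compact neighbourhoods.
\end{proof}

\subsection{Generic perturbations}

For a compact interval $J\subset(0,1)$, consider the following condition.
\begin{itemize}
\item[(G)] For all $t\in\R$, $h\in J$ and $w\in\mathbb S^1$ there is $\omega$ such that, at the point $(t,h,\omega)$,
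\[
M_{\omega\omega}\ne0\qquad\text{and}\qquad\langle w,F-(f,0)\rangle>0 .
\]
\end{itemize}

\begin{proposition}\label{prop-gen}
The set of $U$ satisfying {\rm(G)} on $J$ is open and dense in $\mathcal C^3_T$.
\end{proposition}

\begin{proof}
Openness follows from compactness. For density we may start from an analytic $U$. For analytic potentials, (G) holds as soon as $\langle w,F(t,h,\cdot)\rangle$ is non-constant for all $(t,h,w)$. Indeed, this function then exceeds its mean on an open set, and the choice $w=(0,1)$ shows that $M_{\omega\omega}(t,h,\cdot)$ has isolated zeros.

Let $A_{jkn}(h)$ be the integral \eqref{Akn} with $r^{n+2j}$ in place of $U_{kn}(r)$, that is,
\[
A_{jkn}(h)=2\int_0^\pi r_h^{n+2j}\cos(k\Omega t_h+n\vt_h)\,t_h'\dd\psi .
\]
As $r_h^2$ is injective on $[0,\pi]$, the Weierstrass approximation theorem shows that for fixed $k,n,h$ these numbers do not vanish for all $j\geq 0$. By compactness there is $j_0$ such that for all $h\in J$, $k\in\{0,1\}$, $n\in\{1,2\}$ some $A_{jkn}(h)$ with $j\le j_0$ is non-zero. Add to $U$ the sum, over these indices, of $2\operatorname{Re}(z_{jkn}e^{ik\Omega t}|x|^{2j}x^n)$, with $z_{jkn}\in\mathbb C$. The coefficient of $e^{in\omega}$ in $\langle w,F\rangle$ changes by
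\[
\sum_{j,k}i(nw_2-k\Omega w_1)\,e^{ik\Omega(t+\cT(h)/2)}A_{jkn}(h)\,z_{jkn}.
\]
For each $n$, the factor $nw_2-k\Omega w_1$ is non-zero for $k=0$ or for $k=1$. So the coefficients with $n=1,2$ define a submersion of the variables $(z,t,h,w)$ into $\mathbb C^2$. Its zero set has codimension four, while $(t,h,w)$ has dimension three. For almost every $z$, therefore, the two coefficients never vanish together.
\end{proof}

\section{The perturbed problem}\label{sec3}

We work in a layer of width $O(\eps)$ along $L=1$, and use the notation
\[
L=\sqrt{1+2\eps\ell},\qquad \Phi(\ell)=\frac{2\pi}{\sqrt{2\eps\ell}},\qquad\delta=\eps|\log\eps| .
\]
The letter $C$ and the symbols $O(\cdot)$ refer to constants independent of $\eps$.

\subsection{The return map}

A \emph{loop} is a piece of a solution on which $\psi$ increases from $-\pi$ to $\pi$. For a function $g$ of a time $t$, an energy $h$, and of $\ell$ and $\omega$, we write $g=O_1(\eta)$ if $g$, $\partial_tg$, $\eps\partial_hg$, $\partial_\ell g$ and $\partial_\omega g$ are all $O(\eta)$.

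\begin{proposition}\label{prop-loop}
For every compact interval $J\subset(0,1)$ there is $\ell_*>1$ with the following property. Fix $\ell^*>\ell_*$ and put $Y=\R\times J\times[\ell_*,\ell^*]$. For small $\eps$ there is a $\mathcal C^1$ family of loops, indexed by $(y,\omega)=(t,h,\ell,\omega)\in Y\times\R$, on which $(t,E,\ell)$ has initial value $y$ and $\vt=\omega$ at the apocentre. The final value $\bar y=(\bar t,\bar h,\bar\ell)$ of $(t,E,\ell)$, and the initial and final angles $\vt^-,\vt^+$, satisfy
\begin{gather}
\bar t=t+\cT(h)+O_1(\delta),\qquad \bar h=h-\eps M_t+O_1(\eps^{3/2}),\qquad \bar\ell=\ell+M_\omega+O_1(\delta),\label{map}\\
\vt^-=\omega-\tfrac12\Phi(\ell)+O_1(\sqrt\eps),\qquad \vt^+=\omega+\tfrac12\Phi(\bar\ell)+O_1(\sqrt\eps),\label{angles}
\end{gather}
with $M$ evaluated at $(t,h,\omega)$. Along the loop, $E=h+O(\eps)$, $\eps/C\le L-1\le C\eps$ and $r\ge\eps/C$.
\end{proposition}

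\begin{proof}
We take $\psi$ as independent variable, denote $\mathrm d/\mathrm d\psi$ by a prime, and put $\rho=\sqrt\eps+\pi-|\psi|$. Let $E$ range in a compact neighbourhood of $J$ in $(0,1)$, and let $1\le\ell\le2\ell^*$. We have
\[
r=\frac{2\eps\ell}{E+\beta}+\frac{\beta(1+\cos\psi)}{\kappa^2},\qquad\beta=\sqrt{E^2-2\eps\ell\kappa^2}.
\]
So $r$ is comparable to $\rho^2$. Its derivatives in $E$ are $O(\rho^2)$, and its derivatives in $(E,\ell)$ which involve $\ell$ are $O(\eps)$. For $q(E,\ell,\psi)=1/(\kappa r)$, the corresponding bounds are $O(\rho^{-2})$ and $O(\eps\rho^{-4})$. By \eqref{sys} and \eqref{psi},
\begin{equation}\label{syspsi}
t'=\frac{1+Er}\kappa+\eps R_1,\quad E'=\eps R_2,\quad \ell'=W(t,x)\,t'+\eps R_3,\quad \vt'=q\,(1+\eps R_4).
\end{equation}
The $R_i$ and their first derivatives in $(t,E,\ell,\vt)$ are bounded uniformly in $\eps$. Since $1+\eps R_4=L\kappa/\psi_s$, and each term on the right of \eqref{psi} contains a factor $\sin\psi$ or $r$, we also have
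\begin{equation}\label{R4}
\partial_\vt R_4=O(\rho).
\end{equation}
For small $\eps$ we have $|\ell'|\le C_0$, with $C_0$ depending only on $U$ and $J$. Set $\ell_*=2\pi C_0+3$. Take data $(t_a,h_a,\ell_a,\omega)$ at $\psi=0$, with $h_a$ near $J$ and $\ell_a$ within $\pi C_0+1$ of $[\ell_*,\ell^*]$. The solution of \eqref{syspsi} stays in the above range on $[-\pi,\pi]$, which gives the last assertion.

In Steps 1--4 the symbol $O_1$ refers to these data, at fixed $\psi$, and $\partial$ is any of $\partial_{t_a},\eps\partial_{h_a},\partial_{\ell_a},\partial_\omega$. We repeatedly use $\eps\le\rho^2$, $\int_0^\pi\rho^{-1}=O(|\log\eps|)$, and $\int_0^\psi\rho^{-j}=O(\rho^{1-j})$ for $j\ge2$.

\emph{Step 1: comparison with a critical orbit.} Let $t^0=t_a+t_{h_a}$ and $x^0=r^0e^{i\vt^0}=e^{i\omega}x_{h_a}$. Clearly $E-h_a$, $r-r^0$ and $(t-t^0)'$ are $O(\eps)$. Where $\pi-|\psi|\ge\sqrt\eps$, we get $(\vt-\vt^0)'=O(\eps\rho^{-4})$ and so $\vt-\vt^0=O(\eps\rho^{-3})$. Elsewhere $r$ and $r^0$ are $O(\eps)$. In both cases $x-x^0=O(\eps/\rho)$.

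\emph{Step 2: derivatives.} Let $D_1=|\partial(t,E,\ell)|$ and $D_2=|\partial\vt|$. The angle enters the first three equations of \eqref{syspsi} only through $x$ and the terms $\eps R_i$. Hence
\[
|\partial(t,E,\ell)'|\le C(D_1+\rho^2D_2),\qquad|\partial\vt'|\le C(\rho^{-2}D_1+D_2).
\]
As $\rho$ decreases with $|\psi|$, Gronwall's lemma gives $D_1+\rho^2D_2\le C$. Integrating the second inequality, we get $\partial\vt=O(1/\rho)$ and $\partial x=O(\rho)$. By \eqref{work},
\begin{equation}\label{Eint}
E=h_a+\eps U(t,x)-\eps U(t_a,x(0))-\eps\int_0^\psi\partial_tU(t,x)\,t'\dd\psi .
\end{equation}
Differentiating, we find $\partial E=O(\eps)$ and thus $\partial r=O(\eps)$. Going back to \eqref{syspsi}, we now have $\partial t'=O(\eps/\rho)$ and $\partial\vt'=O(\eps\rho^{-4})$. Therefore $\partial t=\partial t_a+O(\delta)$ and $\partial x=ix\,\partial\omega+O(\eps/\rho)$. The critical orbit satisfies the same relations, so
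\begin{equation}\label{compare}
t-t^0=O_1(\delta),\qquad(t-t^0)'=O_1(\eps/\rho),\qquad x-x^0=O_1(\eps/\rho).
\end{equation}

\emph{Step 3: the values at $\psi=\pm\pi$.} The functions $W$ and $\partial_tU$ are $\mathcal C^2$. By \eqref{compare}, their time integrals over a half-loop differ by $O_1(\delta)$ from those along the critical orbit. At $\psi=\pm\pi$ we have $x=O_1(\sqrt\eps)$, hence $U(t,x)=O_1(\sqrt\eps)$. From \eqref{syspsi} and \eqref{Eint},
\begin{equation}\label{ends}
t^\pm=t_a\pm\tfrac12\cT(h_a)+O_1(\delta),\quad E^\pm=h_a+\eps b_1^\pm+O_1(\eps^{3/2}),\quad \ell^\pm=\ell_a+b_2^\pm+O_1(\delta).
\end{equation}
The functions $b^\pm=(b^\pm_1,b^\pm_2)$ of $(t_a,h_a,\omega)$ do not depend on $\eps$. They are $\mathcal C^1$, as are their derivatives in $t_a$ and $\omega$, and $b^+-b^-=F(t_a-\frac12\cT(h_a),h_a,\omega)$.

\emph{Step 4: the angles.} Since $W(t,0)=0$ and $x=O_1(\rho)$, we have $\ell'=O_1(\rho)$. So on $[0,\pi]$ we have $\ell-\ell^+=O_1(\rho^2)$, and also $E-E^+=O_1(\eps)$. By \eqref{R4} and $\partial\vt=O(1/\rho)$, we have $R_4=O_1(1)$. The bounds on $q$ now give
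\[
\vt'=q(E^+,\ell^+,\psi)+O_1(\eps\rho^{-2}).
\]
For constant $E$ and $\ell$, $\int_0^\pi q\dd\psi=\pi\kappa/\sqrt{E^2-\beta^2}=\frac12\Phi(\ell)$. The same argument applies on $[-\pi,0]$, and so $\vt^\pm=\omega\pm\frac12\Phi(\ell^\pm)+O_1(\sqrt\eps)$.

\emph{Step 5: change of parameters.} Given $(y,\omega)$, we solve $(t^-,E^-,\ell^-)=y$ in the form
\[
t_a=t+\tfrac12\cT(h)+\zeta_1,\quad h_a=h+\eps\bigl(\zeta_2-b_1^-(t_a,h,\omega)\bigr),\quad \ell_a=\ell+\zeta_3-b_2^-(t_a,h,\omega).
\]
By \eqref{ends} the equation becomes $\zeta=\mathcal E(\zeta,y,\omega)$, where $\mathcal E=O_1(\sqrt\eps)$ and $\partial_\zeta\mathcal E=O(\sqrt\eps)$ for $|\zeta|\le1$. The contraction principle gives a solution $\zeta=O_1(\sqrt\eps)$, and then the first equation gives $\zeta_1=O_1(\delta)$. This substitution preserves $O_1$ estimates, and \eqref{map}, \eqref{angles} follow.
\end{proof}

If $y,\bar y\in Y$, there is a unique $\bar\omega\in\R$ with $\vt^-(\bar y,\bar\omega)=\vt^+(y,\omega)$. The loop $(\bar y,\bar\omega)$ then continues the loop $(y,\omega)$. We define the \emph{return map} by $\cP(y,\omega)=(\bar y,\bar\omega)$.

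\subsection{Iteration of graphs}

In this subsection we assume that all the iterates considered stay in $Y\times\R$. This will be guaranteed in the applications.

A \emph{graph} is a $\mathcal C^1$ curve $\omega\mapsto(t(\omega),h(\omega),\ell(\omega),\omega)$ over a compact interval. We write $\Phi'$ for the derivative of $\Phi(\ell(\omega))$. A graph is \emph{$K$-flat} if
\[
|t'|\le K\delta,\qquad|h'|\le K\eps,\qquad|\Phi'|\le K .
\]
It is \emph{full} if its interval has length $4\pi$ and
\[
|t'|+|h'|\le\eps^{5/4},\qquad|\Phi'-1|\le\eps^{1/4}.
\]
Note that $\Phi'=-a(\ell)\eps^{-1/2}\ell'$, where $a(\ell)=2\pi(2\ell)^{-3/2}$. So on a full graph $t/\eps$, $h/\eps$ and $\ell$ vary by $o(1)$. We call the value of $(t,h,\ell)$ at the left endpoint the \emph{base} of the graph.

Consider a parametrized curve with $t'=O(\delta)$, $h'=O(\eps)$, $\Phi'=O(1)$ and $\omega'=O(1)$. By \eqref{map} and \eqref{angles}, its image satisfies
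\begin{equation}\label{der}
\begin{gathered}
\bar t'=O(\delta),\qquad\bar h'=O(\eps),\qquad\bar\ell'=\ell'+M_{\omega\omega}\,\omega'+O(\delta),\\
(1+O(\sqrt\eps))\,\bar\omega'=\omega'+\bar\Phi'+O(\sqrt\eps).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-expand}
Fix $K,\mu>0$. There is $C$ such that the following holds for small $\eps$ and every $K$-flat graph $\Gamma$ over an interval $I$.
\begin{itemize}
\item[$(i)$] If $|M_{\omega\omega}|\ge\Lambda\sqrt\eps$ on $\Gamma$, with $\Lambda\ge C$, then $\cP(\Gamma)$ is a graph over an interval of length at least $\Lambda|I|/C$, on which $|t'|\le C\delta/\Lambda$, $|h'|\le C\eps/\Lambda$ and $|\Phi'-1|\le C/\Lambda$.
\item[$(ii)$] If $|I|=\eps^{1/4}$ and $|M_{\omega\omega}|\ge\mu$ at a point of $\Gamma$, then $\cP(\Gamma)$ contains at least $\eps^{-1/5}$ full graphs, over intervals at mutual distance at least $2$.
\end{itemize}
\end{lemma}

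\begin{proof}
In $(i)$ we necessarily have $\Lambda\sqrt\eps=O(1)$. By \eqref{der}, $|\bar\Phi'|$ is at least a positive constant times $\Lambda$, and $\bar\omega'=\bar\Phi'(1+O(1/\Lambda))$. Dividing by $\bar\omega'$ gives $(i)$. For $(ii)$, take $\Lambda=\mu/(2\sqrt\eps)$.
\end{proof}

Thus we can pass from a full graph to another one through any direction $\omega$ (modulo $2\pi$, and up to $\eps^{1/4}$) at which $|M_{\omega\omega}|\ge\mu$. We call this a \emph{controlled step}. By \eqref{map}, it changes the base according to
\begin{equation}\label{step}
\Delta t=\cT(h)+O(\delta),\qquad\Delta(h/\eps,\ell)=F(t,h,\omega)+o(1).
\end{equation}
To treat every analytic $U$, we must also get through several consecutive loops at which no such direction exists.

\begin{lemma}\label{lem-recover}
Assume {\rm(N)}, and fix an integer $n\ge1$ and $\mu>0$. For small $\eps$, if $\Gamma$ is a full graph with base $(t,h,\ell)$ and $\max_\omega|M_{\omega\omega}(t+n\cT(h),h,\omega)|\ge\mu$, then $\cP^{n+1}(\Gamma)$ contains a full graph.
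\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $\eps\to0$ and corresponding graphs $\Gamma$. For $0\le j\le n$ write
\[
g_j=M_{\omega\omega}(t+j\cT(h),h,\cdot)=d_jN_j,\qquad N_j\in\mathcal N .
\]
By \eqref{map}, $M_{\omega\omega}=g_j(\omega)+O(\delta)$ on $\cP^j(\Gamma)$. Along a subsequence, each $N_j$ converges in $\mathcal N$, and each index $j$ is either \emph{strong}, meaning $|d_j|/\sqrt\eps\to\infty$, or \emph{weak}, meaning $d_j=O(\sqrt\eps)$.

Call a sequence of graphs \emph{admissible} if they are $K$-flat for a fixed $K$ and their intervals have lengths bounded away from zero. Call it \emph{standard} if, moreover, the lengths equal $2\pi$ and $\Phi'=1+o(1)$. The graphs $\Gamma$ contain a standard sequence.

\emph{At a strong index, the images of an admissible sequence contain a standard one.} The limit of $N_j$ has finitely many zeros in a period. So $|N_j|$ is bounded away from zero on subintervals of fixed length, and Lemma \ref{lem-expand}$(i)$ applies there with $\Lambda\to\infty$.

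\emph{After $k$ consecutive weak indices, the images of a standard sequence contain an admissible one.} Relabel these indices $0,\dots,k-1$. Let $(t_j,h_j,\ell_j,\omega_j)$ be the $j$-th iterate, as a function of $\omega_0$. At weak indices $M_\omega=O(\sqrt\eps)$, so all the $\ell_j$ are within $o(1)$ of one constant $\ell^0$. The functions $G_j=-a(\ell^0)\eps^{-1/2}g_j$ are periodic, have zero mean, and are bounded in $\mathcal C^1$. By \eqref{der} and induction, $t_j'=O(\delta)$, $h_j'=O(\eps)$, the derivatives $\Phi_j'$ and $\omega_j'$ are bounded, and
\[
\Phi_{j+1}'=\Phi_j'+G_j(\omega_j)\,\omega_j'+o(1),\qquad\omega_{j+1}'=\omega_j'+\Phi_{j+1}'+o(1).
\]
Initially $\omega_0'=1$ and $\Phi_0'=1+o(1)$. It follows that $\omega_k'$ is within $o(1)$ of a function with bounded Lipschitz constant. Integrating the two relations, we also see by induction that the increments of $\Phi_j$ and $\omega_j$ over the interval are $2\pi+o(1)$ and $2\pi(j+1)+o(1)$. Hence $\omega_k'\ge1$ at some point, and $\omega'_k\ge1/2$ on a subinterval of fixed length. The images of these subintervals are admissible.

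Combining the two facts, the sets $\cP^n(\Gamma)$ contain an admissible sequence. As $|d_n|$ is bounded away from zero, so is $|M_{\omega\omega}|$ at suitable points of these graphs. Lemma \ref{lem-expand}$(ii)$ gives a contradiction.
\end{proof}

\subsection{Crossing the resonances}

The part $f$ of the energy increment does not depend on the control. It need not average out when $\cT(h)/T$ is rational, and it may be much larger than the controllable part. To deal with this we study the system
\begin{equation}\label{virtual}
t_{j+1}=t_j+\cT(\eta_j)+e_j,\qquad\eta_{j+1}=\eta_j+\eps\bigl(\tilde f(t_j,\eta_j)+u_j\bigr),\qquad j\geq0 .
\end{equation}
Here $\tilde f$ is a $T$-periodic trigonometric polynomial in $t$ with zero mean and smooth coefficients. The $u_j$ are controls, and the $e_j$ are arbitrary errors with $|e_j|\le\eps^{3/4}$.

\begin{lemma}\label{lem-cross}
Let $J\subset(0,1)$ be a compact interval and $\mu>0$. There are $v,C>0$ such that the following holds for small $\eps$. Given $t_0$ and a $v$-Lipschitz function $\xi\colon\R\to J$, one can choose $\eta_0$, and each $u_j\in[-\mu,\mu]$ as a function of $t_0,\dots,t_j$, so that $|\eta_j-\xi(\eps t_j)|\le C\sqrt\eps$ for all $j$, whatever the errors.
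\end{lemma}

\begin{proof}
We work in a slightly larger compact interval. Let $\mathcal Z$ be the finite set of its points $h$ such that $k\cT(h)/T\in\mathbb Z$ for some $k$ between $1$ and the degree of $\tilde f$. Put $d(h)=\min\{1,\operatorname{dist}(h,\mathcal Z)\}$.

We claim that there are $R,C>0$ with this property. From any state $(t_0,\eta_0)$ with $d(\eta_0)\ge R\sqrt\eps$, and for either sign, a constant control leads in $n\le C/\sqrt\eps$ steps to a state with
\[
\pm(\eta_n-\eta_0)\ge\sqrt\eps,\qquad d(\eta_n)\ge R\sqrt\eps .
\]
The lemma follows from the claim. Indeed, during such a move $\eta_j$ varies by $O(\sqrt\eps)$, while $\xi(\eps t_j)$ varies by at most $\sqrt\eps$ if $v$ is small. So it suffices to start within $O(\sqrt\eps)$ of $\xi(\eps t_0)$ and to direct each move towards the current value of $\xi$. We prove the claim for the sign $+$; the other case is symmetric.

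\emph{Case 1: $\mathcal Z$ does not meet $[\eta_0,\eta_0+(R+2)\sqrt\eps]$.} Off $\mathcal Z$, solve $g(t+\cT(h),h)-g(t,h)=\tilde f(t,h)$ by Fourier series. Since $\cT'>0$, we have $|g|+|g_t|\le C/d$ and $|g_h|\le C/d^2$. Take $u_j=\mu$ and put $H_j=\eta_j-\eps g(t_j,\eta_j)$. As long as $d(\eta_j)\ge R\sqrt\eps/2$,
\[
|H_j-\eta_j|\le C\sqrt\eps/R,\qquad H_{j+1}-H_j=\eps\bigl(\mu+O(R^{-2})+O(\eps^{1/4})\bigr).
\]
Fix $R\ge6$ large. By induction, $\eta_j\ge\eta_0-2\sqrt\eps+j\eps\mu/2$ up to the first $n$ with $\eta_n\ge\eta_0+\sqrt\eps$. This $n$ has the required properties.

\emph{Case 2: $\eta_0=h_*+\sqrt\eps\,y_0$, with $h_*\in\mathcal Z$ and $-R-2\le y_0\le-R$.} Let $k$ be the denominator of $\cT(h_*)/T$ and let $b=\cT'(h_*)>0$. Define a $T$-periodic function $S$ by
\[
S'(\phi)=-\frac1k\sum_{i=0}^{k-1}\tilde f(\phi+i\cT(h_*),h_*).
\]
Put $\phi_j=t_j-j\cT(h_*)$ and $\eta_j=h_*+\sqrt\eps\,y_j$. For a constant control $u$ and bounded $y_j$,
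\[
\phi_{j+k}=\phi_j+k\sqrt\eps\,(by_j+o(1)),\qquad y_{j+k}=y_j+k\sqrt\eps\,(u-S'(\phi_j)+o(1)).
\]
Over $O(\eps^{-1/2})$ steps this Euler scheme converges uniformly to the pendulum $\dot\phi=by$, $\dot y=u-S'(\phi)$. Along the motion of the pendulum,
\[
\tfrac12by^2=Q(\phi):=\tfrac12by_0^2+S(\phi_0)-S(\phi)+u(\phi-\phi_0).
\]
We may assume that $R$ was fixed with $bR^2/2>\max S-\min S$ for every $h_*\in\mathcal Z$. By Sard's theorem, choose $u\in(0,\mu)$ to be a regular value of
\[
\phi\mapsto\frac{S(\phi)-S(\phi_0)-by_0^2/2}{\phi-\phi_0},\qquad\phi<\phi_0 .
\]
Then $Q>0$ on $[\phi_0,+\infty)$, $Q(\pm\infty)=\pm\infty$, and all zeros of $Q$ are simple. So $\phi$ decreases to the largest zero of $Q$ in finite time, turns back, and $y\to+\infty$. In particular $y>R+1$ at some time. The same control and the same time work for nearby initial data. As $(\phi_0\bmod T,y_0)$ ranges in a compact set, finitely many choices suffice, and the claim follows.
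\end{proof}

\subsection{The main results: statements and proofs}

We say that a compact interval $J\subset(0,1)$ of positive length is a \emph{diffusion interval} if there are $v,C,\eps^*>0$ with the following property. For every $\eps\in(0,\eps^*)$ and every $v$-Lipschitz function $\xi\colon\R\to J$, equation \eqref{eq} has a solution on $\R$ such that
\begin{equation}\label{track}
|E(t)-\xi(\eps t)|\le C\sqrt\eps,\qquad \eps/C\le L(t)-1\le C\eps,\qquad|x(t)|\ge\eps/C
\end{equation}
for all $t$.

\begin{theorem}\label{th-main}
\begin{itemize}
\item[]
\item[$(a)$] If $U\in\mathcal C^3_T$ satisfies {\rm(G)} on $J$, then $J$ is a diffusion interval.
\item[$(b)$] If $U$ is real-analytic and not of the form \eqref{split}, then every $h_0\in(0,1)$ outside a countable set lies in the interior of a diffusion interval.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-split}
Let $U\in\mathcal C_T^3$ be of the form \eqref{split}, let $J\subset(0,1)$ be compact, and let $C,\sigma>0$. For small $\eps$, every solution of \eqref{eq} on an interval $[t_0,t_1]$ with $E(t_0)\in J$ and $t_1-t_0\le C/\eps$ satisfies $|E(t_1)-E(t_0)|\le\sigma$.
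\end{theorem}

Theorem \ref{th-intro1} follows from Theorems \ref{th-main}$(b)$ and \ref{th-split}. Theorem \ref{th-intro2} follows from Theorem \ref{th-main}$(a)$ and Proposition \ref{prop-gen}.

\begin{proof}[Proof of Theorem \ref{th-main}]
We apply Proposition \ref{prop-loop} on a compact interval $J'$ containing $J$ in its interior. Given $t_0$, we construct full graphs $\Gamma_0,\Gamma_1,\dots$, with $t\equiv t_0$ on $\Gamma_0$, such that $\Gamma_{i+1}\subset\cP^{n_i}(\Gamma_i)$ for bounded $n_i\geq1$, and such that their bases satisfy $h=\xi(\eps t)+O(\sqrt\eps)$.

This is enough. The sets of points of $\Gamma_0$ whose orbits pass through $\Gamma_1,\dots,\Gamma_i$ are non-empty, compact and nested. A point of their intersection gives a solution satisfying \eqref{track} on $[t_0,+\infty)$. For fixed $\eps$ these solutions lie in a compact subset of the phase space. Letting $t_0\to-\infty$ along a subsequence, we obtain a solution on $\R$.

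We use an elementary fact, as in \cite{Bl}. If $X,\Delta\in\R^2$ satisfy $|\Delta|\le B$ and $\langle\Delta,X\rangle\le-b|X|$ with $b>0$, then
\begin{equation}\label{pursuit}
|X+\Delta|\le\max\{|X|,\,B+B^2/(2b)\}.
\end{equation}
Below, the second component of $X$ is $\ell-\ell_0$, and the constants $B$, $b$ and the bound on $n_i$ do not depend on $\ell_0$ or $\ell^*$. So we can fix $\ell_0$ and then $\ell^*$ so large that all iterates stay in $Y\times\R$. The parameter $\eps$ is chosen last.

\smallskip
\emph{Proof of $(a)$.} By compactness, we can choose $J'$ and $\mu>0$ so that for all $t\in\R$, $h\in J'$, $w\in\mathbb S^1$ some $\omega$ satisfies
\begin{equation}\label{Gunif}
|M_{\omega\omega}|\ge2\mu,\qquad\langle w,F-(f,0)\rangle\ge4\mu .
\end{equation}
Choose $\tilde f$ as in \eqref{virtual} with $|f-\tilde f|\le\mu$ on $\R\times J'$. We construct the graphs $\Gamma_j$, with bases $(t_j,h_j,\ell_j)$, together with the sequences $\eta_j,u_j$ that Lemma \ref{lem-cross} associates with the times $t_j$. Let $\Gamma_0$ have base $(t_0,\eta_0,\ell_0)$, and put
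\[
X_j=\bigl((h_j-\eta_j)/\eps,\ \ell_j-\ell_0\bigr).
\]
Given $\Gamma_j$, take $w\in\mathbb S^1$ with $X_j=-|X_j|w$, and take $\omega$ as in \eqref{Gunif} for $(t_j,h_j,w)$. Obtain $\Gamma_{j+1}$ by the controlled step through $\omega$. Suppose inductively that $|X_j|\le B+B^2/(2\mu)$, where $B=2\max|F|+3\mu$. By \eqref{step}, $|t_{j+1}-t_j-\cT(\eta_j)|\le\eps^{3/4}$, as \eqref{virtual} requires, and
\[
X_{j+1}-X_j=F(t_j,h_j,\omega)-\bigl(\tilde f(t_j,h_j)+u_j,0\bigr)+o(1).
\]
This vector has length at most $B$, and its product with $w$ is at least $\mu$. By \eqref{pursuit} the bound on $X_j$ persists. Hence $h_j=\eta_j+O(\eps)=\xi(\eps t_j)+O(\sqrt\eps)$.

\smallskip
\emph{Proof of $(b)$.} Consider the pairs $(k,n)$ with $n\neq0$ and $U_{kn}\not\equiv0$. Suppose they all satisfy $k\Omega+\nu n=0$ for some $\nu$. Then $\partial_t+\nu\partial_\vt$ annihilates the difference between $U$ and its angular mean, and $U$ has the form \eqref{split}. So two of these pairs, $(k_1,n_1)$ and $(k_2,n_2)$, are linearly independent. By Proposition \ref{prop-inj} and Lemma \ref{lem-shape}, for all $h_0$ outside a countable set,
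\[
A_{k_1n_1}(h_0)\,A_{k_2n_2}(h_0)\ne0,\qquad\cT(h_0)/T\notin\mathbb Q,
\]
and (N) holds on a neighbourhood $J'$ of $h_0$. Fix such an $h_0$. Let $B_0=1+\max|F|$, the maximum being taken over $h\in J'$, and let
\[
D(t,w)=\max_\omega\langle w,F(t,h_0,\omega)\rangle .
\]
For each $w\in\mathbb S^1$, the function $\langle w,F(\cdot,h_0,\cdot)\rangle$ has zero mean, and at least one of its Fourier coefficients of index $(k_i,n_i)$ is non-zero. It is therefore not independent of $\omega$, and $D(\cdot,w)$ has positive mean. By compactness this mean is at least $4d$, for some $d\in(0,B_0/4)$ independent of $w$.

The set of $t$ with $M_{\omega\omega}(t,h_0,\cdot)\equiv0$ is finite modulo $T$. Enclose it in a $T$-periodic open set $Z$, a finite union of intervals modulo $T$, of relative measure less than $d/(4B_0)$. Write $\tau_j=t+j\cT(h_0)$. By uniform equidistribution there is $N$ such that, for all $N'\ge N$, $t$ and $w$,
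\begin{equation}\label{equi}
\sum_{j=0}^{N'-1}D(\tau_j,w)\ge3dN',\qquad\#\{0\le j<N':\tau_j\in Z\}\le\frac{dN'}{4B_0}.
\end{equation}
By analyticity in $\omega$ and compactness, there is $\mu>0$ such that for all $t\notin Z$ and $w\in\mathbb S^1$ some $\omega=\omega(t,w)$ satisfies
\[
\langle w,F(t,h_0,\omega)\rangle>D(t,w)-d/2,\qquad|M_{\omega\omega}(t,h_0,\omega)|>2\mu .
\]
Shrink $J'$ so that replacing $(\tau_j,h_0)$ by $(t+j\cT(h),h)$, with $h\in J'$ and $0\le j\le2N$, changes $F$ by less than $d/4$ and $M_{\omega\omega}$ by less than $\mu/2$. Let $J$ be a compact interval in the interior of $J'$, with $h_0$ in its interior.

Now take a full graph $\Gamma$ with base $(t,h,\ell)$, and $w\in\mathbb S^1$. Let $N'$ be the least integer $\ge N$ with $\tau_{N'-1}\notin Z$. By \eqref{equi}, $N'\le2N$. Divide $0,\dots,N'-1$ into consecutive groups, each made of some indices with $\tau_j\in Z$ (possibly none) followed by one index with $\tau_j\notin Z$. For a group consisting of a single index $j$, make the controlled step through $\omega(\tau_j,w)$. For any other group, apply Lemma \ref{lem-recover}. This leads to a full graph contained in $\cP^{N'}(\Gamma)$.

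A controlled step increases $\langle w,(h/\eps,\ell)\rangle$ by at least $D(\tau_j,w)-d$. By \eqref{equi} there are at most $dN'/(2B_0)$ other steps, and each contributes at least $-B_0\ge D(\tau_j,w)-2B_0$. So the total change $\Delta$ of $(h/\eps,\ell)$ satisfies
\[
\langle w,\Delta\rangle\ge3dN'-dN'-dN'\ge dN,\qquad|\Delta|\le2NB_0 .
\]
Choose $v$ so small that $\xi(\eps t)/\eps$ varies by at most $dN/2$ during $2N$ loops. Start from a full graph with base $(t_0,\xi(\eps t_0),\ell_0)$ and repeat this procedure, taking each time $w$ opposite to
\[
X=\bigl((h-\xi(\eps t))/\eps,\ \ell-\ell_0\bigr).
\]
By \eqref{pursuit}, with $b=dN/2$ and $B=3NB_0$, the vector $X$ stays bounded. This completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-split}]
We may take for $U_0$ the angular mean of $U$, which is $T$-periodic. By \eqref{sys} and \eqref{work},
\begin{equation}\label{jacobi}
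\frac{\mathrm d}{\mathrm dt}(E-\nu L-\eps U)=-\eps\,\partial_tU_0(t,r),\qquad\frac{\mathrm dL}{\mathrm dt}=\eps\,(\partial_\vt V)(e^{-i\nu t}x).
\end{equation}
Suppose that the statement fails along a sequence $\eps\to0$. Decreasing $\sigma$ and shortening the intervals, we may assume that $E$ stays in a compact subset of $(0,1)$ and changes by $\sigma$. By \eqref{beta}, $r$, $P$ and $L$ are bounded, and so $\dot E,\dot L=O(\eps)$. As functions of $u=\eps(t-t_0)$, a subsequence of the pairs $(E,L)$ converges uniformly to a Lipschitz pair $(\mathsf E,\mathsf L)$, with $\mathsf E$ non-constant.

Let $u$ be an interior point at which this pair is differentiable. Consider a time window of any fixed length, whose slow time is close to $u$. The equations for $(r,P)$ are regular up to $r=0$. So, for small $\eps$, the pair $(r,P)$ is close on the window to a solution of the unperturbed radial equations with parameters $\mathsf E(u),\mathsf L(u)$. This solution has period $\cT(\mathsf E(u))$, and its least value of $r$ is $(\mathsf E-\beta)/\kappa^2$. As $r>0$, we must have $|\mathsf L(u)|\ge1$. If $|\mathsf L(u)|>1$, then $x$ itself is close to an unperturbed solution. For the latter, $e^{-i\nu t}x(t)$ is rotated in each radial period by the angle
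\[
\chi=\Delta\vt(\mathsf L)-\nu\cT(\mathsf E).
\]
Integrate \eqref{jacobi} over consecutive long windows. The functions $\partial_tU_0$ and $\partial_\vt V$ have zero mean in $t$ and in $\vt$ respectively. By uniform equidistribution we obtain, at the point $u$:
\begin{itemize}
\item if $\cT(\mathsf E)/T\notin\mathbb Q$, then $\mathsf E'=\nu\mathsf L'$;
\item if $|\mathsf L|>1$ and $\chi/2\pi\notin\mathbb Q$, then $\mathsf L'=0$.
\end{itemize}

A locally Lipschitz function has zero derivative almost everywhere on the preimage of a countable set. So, at almost every point where $\mathsf E'\neq0$, we obtain in turn: $\cT(\mathsf E)/T\notin\mathbb Q$; $\mathsf E'=\nu\mathsf L'$ and $\mathsf L'\ne0$; $|\mathsf L|>1$; $\chi/2\pi\in\mathbb Q$; and $\chi'=0$. But at these points \eqref{period} gives
\[
\chi'=-\bigl(2\pi(\mathsf L^2-1)^{-3/2}+\nu^2\cT'(\mathsf E)\bigr)\mathsf L'\ne0 .
\]
Hence $\mathsf E'=0$ almost everywhere, a contradiction.
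\end{proof}

So far we have used only one of the many graphs provided by Lemma \ref{lem-expand}$(ii)$. Using all of them gives our last result.

\begin{theorem}\label{th-entropy}
Let $U$ be as in Theorem \ref{th-main}$(a)$ or $(b)$, or let $U=U(x)$ be real-analytic and not radial. There is $C>0$ such that, for small $\eps$, the time-$T$ map of \eqref{eq} has a compact invariant set on which its topological entropy is at least $|\log\eps|/C$.
\end{theorem}

\begin{proof}
If $U=U(x)$, we first need a substitute for the construction above. By Proposition \ref{prop-inj} there are $h_0$ and $\omega_\pm$ such that $\pm M_\omega>0$ and $M_{\omega\omega}\ne0$ at $(h_0,\omega_\pm)$. Start with energy $h_0$, and make the controlled step through $\omega_+$ when $\ell\le\ell_0$ and through $\omega_-$ otherwise. Then $\ell-\ell_0$ stays bounded, and $h=h_0+O(\eps)$ by \eqref{work}.

In all cases take $t_0=0$, and a constant $\xi$ where one is needed. Controlled steps occur with bounded gaps, and each offers at least $\eps^{-1/5}$ continuations. All the resulting solutions stay, for $t\ge0$, in a compact set $\mathcal K_\eps$ of the phase space on which $\dot\psi>0$. If two of them first part at the $j$-th loop, the angles that they sweep between the $j$-th apocentre and the next differ by more than $1$.

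By uniform continuity on $\mathcal K_\eps$, there is $\sigma_\eps>0$ such that two solutions which are $\sigma_\eps$-close at the times $0,T,\dots,nT$ have close lifts of $\psi$ and $\vt$ on $[0,nT]$. They then sweep nearly equal angles between corresponding apocentres. So, for large $n$, we have an $(n,\sigma_\eps)$-separated set with at least $\eps^{-n/C}$ elements. It lies in the compact set of initial data whose forward orbits stay in $\mathcal K_\eps$. The entropy of the time-$T$ map on that set is thus at least $|\log\eps|/C$, and it equals the entropy on its maximal invariant subset.
\end{proof}

\begin{remark}[What remains open]
Theorem \ref{th-split} excludes only diffusion in time $O(1/\eps)$. When $U_0$ depends on time and $V$ is not radial, slower diffusion may occur; this is not decided by the first-order analysis above. We also do not treat the crossing of the exceptional energies in Theorem \ref{th-main}$(b)$, or of the ionization threshold $E=mc^2$.
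\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, Instability of dynamical systems with several degrees of freedom, Soviet Math. Dokl. 5 (1964) 581--585.

\bibitem{AuAb} S.~Aubry, G.~Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Phys. D 43 (1990) 199--219.

\bibitem{BaCa} S.~Baranzini, G.~M. Canneori, Scattering dynamics and chaotic motions in a relativistic two-centre problem, arXiv:2607.20099.

\bibitem{BBB} M.~Berti, L.~Biasco, P.~Bolle, Drift in phase space: a new variational mechanism with optimal diffusion time, J. Math. Pures Appl. 82 (2003) 613--664.

\bibitem{Bl} D.~Blackwell, An analog of the minimax theorem for vector payoffs, Pacific J. Math. 6 (1956) 1--8.

\bibitem{Bol} S.~Bolotin, Symbolic dynamics of almost collision orbits and skew products of symplectic maps, Nonlinearity 19 (2006) 2041--2063.

\bibitem{BDF} A.~Boscaggin, W.~Dambrosio, G.~Feltrin, Periodic solutions to a perturbed relativistic Kepler problem, SIAM J. Math. Anal. 53 (2021) 5813--5834.

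\bibitem{BDP1} A.~Boscaggin, W.~Dambrosio, D.~Papini, Periodic solutions to relativistic Kepler problems: a variational approach, arXiv:2202.05604.

\bibitem{BDP2} A.~Boscaggin, W.~Dambrosio, D.~Papini, Infinitely many periodic solutions to a Lorentz force equation with singular electromagnetic potential, arXiv:2302.06189.

\bibitem{BFP1} A.~Boscaggin, G.~Feltrin, D.~Papini, Nearly-circular periodic solutions of perturbed relativistic Kepler problems: the fixed-period and the fixed-energy problems, arXiv:2405.11189.

\bibitem{BFP2} A.~Boscaggin, G.~Feltrin, D.~Papini, Periodic orbits with prescribed negative energy for relativistic Keplerian problems, arXiv:2607.00478.

\bibitem{Bo} T.~H. Boyer, Unfamiliar trajectories for a relativistic particle in a Kepler or Coulomb potential, Amer. J. Phys. 72 (2004) 992--997.

\bibitem{CaGi} M.~J. Capi\'nski, M.~Gidea, Arnold diffusion, quantitative estimates and stochastic behavior in the three-body problem, arXiv:1812.03665.

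\bibitem{ChLl} Q.~Chen, R.~de la Llave, Analytic genericity of diffusing orbits in a priori unstable Hamiltonian systems, arXiv:2103.03847.

\bibitem{DeSc} A.~Delshams, R.~G. Schaefer, Arnold diffusion for a complete family of perturbations, arXiv:1608.08408.

\bibitem{DiSa} F.~Diacu, M.~Santoprete, Nonintegrability and chaos in the anisotropic Manev problem, Phys. D 156 (2001) 39--52.

\bibitem{GPS} M.~Guardia, J.~Paradela, T.~M. Seara, A degenerate Arnold diffusion mechanism in the restricted 3 body problem, arXiv:2302.06973.

\bibitem{KaZh} V.~Kaloshin, K.~Zhang, Arnold diffusion for smooth systems of two and a half degrees of freedom, Ann. of Math. Stud. 208, Princeton University Press, 2020.

\bibitem{Ma} D.~U. Matrasulov, Diffusive ionization of relativistic hydrogen-like atom, arXiv:chao-dyn/9811025.

\bibitem{Moe} R.~Moeckel, Generic drift on Cantor sets of annuli, in: Celestial mechanics, Contemp. Math. 292, Amer. Math. Soc., 2002, pp. 163--171.

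\bibitem{Mo} J.~Moser, Stable and random motions in dynamical systems, Ann. of Math. Stud. 77, Princeton University Press, 1973.

\bibitem{Ne} N.~N. Nekhoroshev, An exponential estimate of the time of stability of nearly integrable Hamiltonian systems, Russian Math. Surveys 32 (1977) 1--65.

\bibitem{OrRo} R.~Ortega, D.~Rojas, Relativistic effects in the dynamics of a particle in a Coulomb field, Phys. D 472 (2025) 134534.

\bibitem{Tr} D.~Treschev, Evolution of slow variables in a priori unstable Hamiltonian systems, Nonlinearity 17 (2004) 1803--1841.

\end{thebibliography}

\end{document}
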